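\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage[colorlinks, breaklinks, linkcolor=blue]{hyperref}

\newcommand\BBF{{\mathbb F}}
\newcommand\BBH{{\mathbb H}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\CE{{\mathcal E}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Sym{\operatorname{Sym}}
\renewcommand\phi{\varphi}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\begin{document}

\title{On Abelian Quotients of Finite Permutation Groups}
\author{Claude}
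\date{Autonomous unpublished manuscript}

\begin{abstract}
  By an example of Neumann, a quotient of a permutation group of degree \(n\) may need exponentially many points to act faithfully.
  A conjecture going back to Easdown, Kov\'acs and Praeger asserts that an abelian quotient never needs more than \(n\) points.
  In this note, we prove the conjecture for all finite groups.
  For groups of prime power order, we obtain a finer bound in terms of the degrees and exponents of the transitive constituents.
  We also classify the permutation groups of degree \(n\) whose abelianization needs exactly \(n\) points.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a finite group \(G\), let \(\mu(G)\) be the least degree of a faithful permutation representation of \(G\).
This invariant cannot increase on passing to a subgroup, but it can increase on passing to a quotient.
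Neumann \cite{Neu86} observed that the direct product of \(k\) dihedral groups of order 8 acts faithfully on \(4k\) points and has a quotient that needs \(2^{k+1}\) points.
Easdown--Praeger \cite{EP88} began a systematic study of quotients with \(\mu(G/N)>\mu(G)\), and Holt--Walton \cite{HW02} showed that \(\mu(G/N)\) is at most exponential in \(\mu(G)\).

The \emph{abelian quotient conjecture} states that \(\mu(G/N)\leq\mu(G)\) whenever \(G/N\) is abelian.
It goes back to the work of Easdown, Kov\'acs and Praeger \cite{EP88, KP89, KP00}; see also \cite{Fra11}.
Kov\'acs--Praeger \cite{KP89} proved that an abelian quotient of a \(p\)-group of degree \(n\) has order at most \(p^{n/p}\), which settles the case of elementary abelian quotients.
In \cite{KP00}, they established the inequality at the opposite extreme, where \(G/N\) has no non-trivial abelian normal subgroup.
Franchi \cite{Fra11} proved the conjecture for \(p\)-groups with an abelian maximal subgroup.
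Further bounds on the \emph{order} of an abelian quotient are known for primitive and for transitive groups \cite{AG89, LSS21}.
To our knowledge, the conjecture has remained open in general.

In this note, we prove the conjecture and determine when the bound is attained.

\begin{theorem}
  \label{thm:intro}
  Let \(n\geq 1\) and let \(G\leq S_n\).
  \begin{enumerate}
    \item\label{thm:intro:1} Every abelian quotient \(A\) of \(G\) satisfies \(\mu(A)\leq n\).
      In particular, \(\mu(G/N)\leq \mu(G)\) whenever \(G/N\) is abelian.
    \item\label{thm:intro:2} We have \(\mu(G/G') = n\) if and only if \(G\) is the direct product of its transitive constituents and each constituent is one of the following:
      \begin{enumerate}[(a)]
        \item a non-trivial cyclic group of prime power order, acting regularly;
        \item the Klein four-group or the dihedral group of order 8, acting on 4 points;
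        \item the extraspecial group \(\CE\) of order 32, acting on 8 points.
      \end{enumerate}
  \end{enumerate}
\end{theorem}

Part \ref{thm:intro:1} is proved in Section~\ref{sec:intrans} and part \ref{thm:intro:2} in Section~\ref{sec:equality}.
The group \(\CE\) is defined in Notation~\ref{not:E}.
The non-cyclic groups in the list are those that already occur as exceptions in the extremal case of \cite{KP89}.
Both parts rest on the following result, in which \(\mathsf C_e\) denotes the cyclic group of order \(e\) and \(A^{q} = \{x^q\mid x\in A\}\).

\begin{theorem}
  \label{thm:pgroups}
  Let \(G\) be a permutation group of \(p\)-power order whose transitive constituents have degrees \(n_1,\dots,n_k\) and exponents \(e_1,\dots,e_k\).
  Let \(B\) be the direct product of \(n_i/e_i\) copies of \(\mathsf C_{e_i}\) for \(i = 1,\dots,k\).
  Then every abelian quotient \(A\) of \(G\) satisfies
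  \[|A^{p^j}|\leq |B^{p^j}|\quad\text{for all } j\geq 0.\]
\end{theorem}

Notice that \(B\) acts faithfully on \(n = n_1+\dots+n_k\) points.
The case \(j = 0\) reads \(|A|\leq\prod_i e_i^{n_i/e_i}\) and refines the bound \(p^{n/p}\) of \cite{KP89}.

\begin{remark}
  \label{rem:method}
  Our proof bears some resemblance to the argument by which R\"ohrle--Schmitt \cite[Lem.~3.8]{RS26} show that certain parabolic subgroups of quaternionic reflection groups have no complement in their normalizers.
  They map a wreath product \(K\wr S_q\) to an abelian group by multiplying coordinates, and they follow the cycles of a well-chosen element to see where this product is picked up.
  Since different contributions need different coordinates, they obtain a lower bound for \(q\).
  We count cycles in every layer of an iterated wreath product, following an element of maximal order.
  A single long cycle limits what each layer can contribute (Proposition~\ref{prop:longcycle}).
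  If there is no long cycle, then the exponent is small, and so are the cyclic factors of the quotient.
  These two effects balance exactly.
  We use no statement from \cite{RS26}, but Remark~\ref{rem:quaternionic} shows that the inequality proved there is itself a bound on an abelian quotient.

  The surrounding framework is not new.
  The reduction to \(p\)-groups is known, see \cite{Joh71, KP00, Fra11}.
  Filtering a permutation group by orbits and blocks, and estimating the layers as submodules of permutation modules, is a standard technique, see \cite{KN88, KP89, BKR95}.
\end{remark}

\begin{remark}
  Theorem~\ref{thm:intro}~\ref{thm:intro:1} says that an abelian group is a section of \(S_n\) only if it embeds into \(S_n\).
  In terms of fields, every abelian subextension of the splitting field of a separable polynomial of degree \(n\) is itself the splitting field of a polynomial of degree at most \(n\).
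  Part \ref{thm:intro:2} implies that \(\mu(G/G') < \mu(G)\), unless \(G\) is a direct product of an abelian group, dihedral groups of order 8 and copies of \(\CE\).
\end{remark}

We proceed as follows.
Section~\ref{sec:prelim} contains notation and the reduction to \(p\)-groups.
We study transitive \(p\)-groups in Section~\ref{sec:trans} and put the constituents together in Section~\ref{sec:intrans}.
The case of equality is treated in Section~\ref{sec:equality}, and Section~\ref{sec:linear} concerns linear groups.

\section{Preliminaries}
\label{sec:prelim}

Throughout, \(p\) is a prime, permutation groups are finite and act from the left, and \(G'\) is the commutator subgroup of \(G\).
We set \(\mu(1) = 0\).
The \emph{transitive constituents} of a permutation group are the groups it induces on its orbits.

\subsection{Abelian groups}
If \(A\cong \mathsf C_{q_1}\times\dots\times\mathsf C_{q_r}\) with prime powers \(q_i>1\), then it is classical that
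\begin{equation}
  \label{eq:muabelian}
  \mu(A) = q_1+\dots+q_r,
\end{equation}
see \cite{Joh71}.
In particular, \(\mu\) is additive on direct products of abelian groups.

\begin{notation}
  For an abelian \(p\)-group \(A\) and \(j\geq 0\), put \(R_j(A) := \log_p|A^{p^j}|\).
  Further, let
  \[c_0 := p,\qquad c_1 := p^2-2p,\qquad c_j := p^{j-1}(p-1)^2\ \text{ for } j\geq 2.\]
  We have \(c_j>0\), except that \(c_1 = 0\) for \(p = 2\).
\end{notation}

\begin{lemma}
  \label{lem:weights}
  \begin{enumerate}
    \item\label{lem:weights:1} For an abelian \(p\)-group \(A\), we have \(\mu(A) = \sum_{j\geq 0}c_jR_j(A)\).
    \item\label{lem:weights:2} If \(\bar A\) is a proper quotient of a finite abelian group \(A\), then \(\mu(\bar A)<\mu(A)\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  Both sides in \ref{lem:weights:1} are additive, so let \(A = \mathsf C_{p^a}\).
  Then \(R_j(A) = \max(a-j,0)\).
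  The numbers \(c_1,c_2,\dots\) are the second differences of the sequence \(0,p,p^2,p^3,\dots\) and \(c_0\) is its initial first difference.
  Hence \(\sum_{j<a}c_j(a-j) = p^a\) for \(a\geq 1\).
  For \ref{lem:weights:2}, we may assume that \(A\) is a \(p\)-group.
  Then \(R_j(\bar A)\leq R_j(A)\) for all \(j\), with strict inequality for \(j = 0\).
\end{proof}

\subsection{Reduction to groups of prime power order}

\begin{lemma}
  \label{lem:supplement}
  Let \(G\) be a finite group and let \(N\trianglelefteq G\) with \(G/N\) abelian.
  Every subgroup \(U\) with \(UN = G\) contains a nilpotent subgroup \(L\) with \(LN = G\).
\end{lemma}
\begin{proof}
  Choose \(L\leq U\) minimal with \(LN = G\).
  If a maximal subgroup \(M\) of \(L\) did not contain \(L\cap N\), then \(M(L\cap N) = L\) and \(MN = G\), contrary to the choice of \(L\).
  So every maximal subgroup of \(L\) contains \(L\cap N\geq L'\) and is therefore normal.
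  Hence \(L\) is nilpotent.
\end{proof}

\begin{lemma}
  \label{lem:coprime}
  Let \(L\leq\Sym(\Omega)\) be nilpotent with Sylow subgroups \(L_p\).
  There are faithful \(L_p\)-sets \(\Omega_p\) with \(\sum_p|\Omega_p|\leq|\Omega|\).
  If equality holds, then \(\Omega\) is the disjoint union of the \(\Omega_p\), where \(\Omega_p\) is identified with the set of points moved by \(L_p\).
\end{lemma}
\begin{proof}
  Every subgroup of \(L\) is the product of its intersections with the \(L_p\).
  Hence every orbit \(O\) of \(L\) is a Cartesian product \(\prod_p O_p\) of transitive \(L_p\)-sets.
  Let \(\Omega_p\) be the disjoint union, over all orbits \(O\), of those \(O_p\) with \(|O_p|>1\).
  As an \(L_p\)-set, \(O\) is a union of copies of \(O_p\), so \(L_p\) acts faithfully on \(\Omega_p\).
  Further,
  \[\sum_{p\,:\,|O_p|>1}|O_p|\leq\prod_p|O_p| = |O|,\]
  with equality only if exactly one prime \(p\) divides \(|O|\).
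  In that case, \(O = O_p\) and the other Sylow subgroups act trivially on \(O\).
\end{proof}

\subsection{Subdirect products}

\begin{notation}
  For a finite \(p\)-group \(H\), let \(\rho(H)\) be the maximum of \(\log_p|K/[K,H]|\) over all normal subgroups \(K\) of \(H\).
\end{notation}

\begin{lemma}
  \label{lem:subdirect}
  Let \(G\leq G_1\times\dots\times G_k\) be a subdirect product of finite \(p\)-groups and let \(K = G\cap G_k\).
  Then \(K\trianglelefteq G_k\) and
  \[\log_p|G/G'|\leq\sum_{i<k}\rho(G_i)+\log_p|K/[K,G_k]|\leq\sum_{i\leq k}\rho(G_i).\]
\end{lemma}
\begin{proof}
  Let \(N_i\) be the kernel of the projection of \(G\) to the first \(i\) factors, so \(N_0 = G\) and \(N_k = 1\).
  The \(i\)-th projection maps \(G\) onto \(G_i\) and identifies \(N_{i-1}/N_i\) with a normal subgroup \(K_i\) of \(G_i\), where \(K_k = K\).
  The group \(N_{i-1}G'/N_iG'\) is a quotient of \(N_{i-1}/N_i[N_{i-1},G]\cong K_i/[K_i,G_i]\).
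  Now multiply the orders.
\end{proof}

\subsection{Wreath products}
Let \(X\) be a group acting on a finite set \(\Delta\).
We write \(\BBF_p^\Delta\) for the permutation module, so that \(\mathsf C_p\wr X = \BBF_p^\Delta\rtimes X\).
As in \cite{RS26}, we have the homomorphism that multiplies the coordinates, which in additive notation is
\[\delta:\mathsf C_p\wr X\to\BBF_p,\quad (f,\sigma)\mapsto\sum_{u\in\Delta}f(u).\]

\begin{notation}
  \label{not:E}
  Let \(E\) be the Klein four-group acting regularly on a set \(\Delta\) and let \(I\leq\BBF_2^\Delta\) consist of the vectors of even weight.
  We write \(\CE = I\rtimes E\) for the kernel of \(\delta\) in \(\mathsf C_2\wr E\leq S_8\).
\end{notation}
The group \(\CE\) is transitive on 8 points and extraspecial of order 32.
For \(f\in I\) and \(\sigma\in E\), the vector \(f+\sigma f\) is constant, and it is non-zero for suitable \(f\) and \(\sigma\).
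Hence \(\CE' = [I,E]\) has order 2, the quotient \(\CE/\CE'\) is elementary abelian of order 16, and \(\CE\) contains an element of order 4.

\section{Transitive groups of prime power order}
\label{sec:trans}

\subsection{Counting cycles}

\begin{notation}
  Let \(H\) be a finite \(p\)-group.
  For an \(\BBF_pH\)-module \(M\), let \(M_H := M/[M,H]\) be the largest quotient on which \(H\) acts trivially.
  For a non-empty finite \(H\)-set \(\Delta\), put
  \[s(H,\Delta) := \max\{\dim M_H\mid M\text{ is an \(H\)-submodule of }\BBF_p^\Delta\}.\]
\end{notation}

\begin{lemma}
  \label{lem:cycles}
  \begin{enumerate}
    \item\label{lem:cycles:1} If \(U\leq H\), then \(s(H,\Delta)\leq s(U,\Delta)\).
    \item\label{lem:cycles:2} If \(\Delta\) is the disjoint union of \(H\)-stable sets \(\Gamma_1,\dots,\Gamma_r\), then \(s(H,\Delta)\leq\sum_i s(H,\Gamma_i)\).
    \item\label{lem:cycles:3} If \(H = \langle g\rangle\) and \(\Delta\) is a single cycle of \(g\), then \(s(H,\Delta) = 1\).
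  \end{enumerate}
\end{lemma}
\begin{proof}
  Let \(M\) be an \(H\)-submodule of \(\BBF_p^\Delta\).
  Part \ref{lem:cycles:1} holds because \(M_H\) is a quotient of \(M_U\).
  For \ref{lem:cycles:2}, it suffices to take \(r = 2\).
  Then \(M\) is an extension of a submodule of \(\BBF_p^{\Gamma_2}\) by a submodule of \(\BBF_p^{\Gamma_1}\), and the functor \(M\mapsto M_H\) is right exact.
  In \ref{lem:cycles:3}, the number \(|\Delta|\) is a power of \(p\), so \(\BBF_p^\Delta\cong\BBF_p[x]/(x-1)^{|\Delta|}\) with \(g\) acting as \(x\).
  The submodules form the chain \(\BBF_p^\Delta\supset\BBF_p^\Delta\cap\ker\delta\supset\cdots\), in which each term is generated by a power of \(x-1\).
  Hence \(\dim M_H = 1\) for \(M\neq 0\).
\end{proof}

Thus \(s(H,\Delta)\) is at most the number of cycles of any element of \(H\).
This alone is too weak for our purpose, since an element of large order may have many short cycles.
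In a transitive \(p\)-group, however, only the longest cycle matters.

\begin{prop}
  \label{prop:longcycle}
  Let \(H\) be a finite \(p\)-group acting transitively on \(\Delta\).
  If some \(g\in H\) has a cycle of length \(\ell\) on \(\Delta\), then \(s(H,\Delta)\leq|\Delta|/\ell\).
\end{prop}
\begin{proof}
  We use induction on \(|H|\).
  If \(H = \langle g\rangle\), then \(\ell = |\Delta|\) and Lemma~\ref{lem:cycles}~\ref{lem:cycles:3} applies.
  Otherwise, \(g\) lies in a maximal subgroup \(U\) of \(H\), and \(U\) is normal.
  The given cycle is contained in an orbit \(\Gamma_1\) of \(U\).
  Let \(\Gamma_1,\dots,\Gamma_r\) be all the orbits of \(U\).
  As \(H\) is transitive, we have \(\Gamma_i = h_i\Gamma_1\) for some \(h_i\in H\), and \(h_igh_i^{-1}\in U\) has a cycle of length \(\ell\) on \(\Gamma_i\).
  By Lemma~\ref{lem:cycles} and induction,
  \[s(H,\Delta)\leq s(U,\Delta)\leq\sum_{i=1}^r s(U,\Gamma_i)\leq\sum_{i=1}^r\frac{|\Gamma_i|}{\ell} = \frac{|\Delta|}{\ell}.\qedhere\]
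\end{proof}

\subsection{The layers}

\begin{notation}
  \label{not:layers}
  Let \(H\) be a transitive permutation group of \(p\)-power order, of degree \(p^m>1\) and exponent \(p^a\).
  Then \(1\leq a\leq m\) and we put \(d := m-a\).
  Choose a chain of subgroups
  \[H = U_0>U_1>\dots>U_m,\]
  each of index \(p\) in its predecessor, such that \(U_m\) is a point stabilizer.
  Let \(\Delta_t := H/U_t\), a set of size \(p^t\), and let \(H_t\) be the kernel of the action of \(H\) on \(\Delta_t\).
  So \(H_0 = H\) and \(H_m = 1\).
  For \(1\leq t\leq m\), we call \(M_t := H_{t-1}/H_t\) the \(t\)-th \emph{layer} of \(H\).
  Finally, let
  \[b_1 := 1\qquad\text{and}\qquad b_t := p^{\min(t-2,\,d)}\ \text{ for } t\geq 2.\]
\end{notation}

\begin{lemma}
  \label{lem:layers}
  Keep Notation~\ref{not:layers}.
  \begin{enumerate}
    \item\label{lem:layers:1} The layer \(M_t\), with \(H\) acting by conjugation, is isomorphic to a submodule of \(\BBF_p^{\Delta_{t-1}}\).
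    \item\label{lem:layers:2} The exponent of \(H_t\) divides \(p^{m-t}\).
    \item\label{lem:layers:3} We have \(s(H,\Delta_{t-1})\leq b_t\) for \(1\leq t\leq m\).
    \item\label{lem:layers:4} For \(0\leq j<a\), we have \(b_1+\dots+b_{m-j}\leq(a-j)p^d\).
      Equality holds if and only if \(d = 0\) or \(p = 2\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  \begin{enumerate}
    \item Let \(\chi:U_{t-1}\to\BBF_p\) be a homomorphism with kernel \(U_t\).
      For \(x\in H_{t-1}\), define \(f_x\in\BBF_p^{\Delta_{t-1}}\) by \(f_x(hU_{t-1}) = \chi(h^{-1}xh)\).
      This is well-defined, because \(\chi\) is invariant under conjugation by \(U_{t-1}\).
      The map \(x\mapsto f_x\) is an \(H\)-equivariant homomorphism with kernel \(H_t\).
    \item By \ref{lem:layers:1}, the group \(H_t\) has a normal series with \(m-t\) factors of exponent at most \(p\).
    \item For \(t = 1\), the set \(\Delta_0\) is a point.
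      Let \(t\geq 2\).
      Then \(H\) acts non-trivially on \(\Delta_{t-1}\), so some element has a cycle of length at least \(p\), and Proposition~\ref{prop:longcycle} gives \(s(H,\Delta_{t-1})\leq p^{t-2}\).
      Now let \(g\in H\) have order \(p^a\) and let \(\ell\) be the order of its image in \(H/H_{t-1}\).
      As \(\ell\) is a prime power, \(g\) has a cycle of length \(\ell\) on \(\Delta_{t-1}\).
      By \ref{lem:layers:2}, we have \(p^a\leq\ell p^{m-t+1}\).
      So the proposition also gives \(s(H,\Delta_{t-1})\leq p^{t-1}/\ell\leq p^{m-a} = p^d\).
    \item We have \(m-j\geq d+1\).
      Separating the terms with \(t\leq d+1\) from the others, we obtain
      \[b_1+\dots+b_{m-j} = 1+\frac{p^d-1}{p-1}+(a-j-1)p^d.\]
      Finally, \((p^d-1)/(p-1)\leq p^d-1\), with equality exactly if \(d = 0\) or \(p = 2\).\qedhere
  \end{enumerate}
\end{proof}

\begin{notation}
  For \(K\trianglelefteq H\) and \(1\leq t\leq m\), let \(M_t(K)\cong(K\cap H_{t-1})/(K\cap H_t)\) be the image of \(K\cap H_{t-1}\) in \(M_t\), and put
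  \[V_t(K) := (K\cap H_{t-1})[K,H]\big/(K\cap H_t)[K,H].\]
\end{notation}
The groups \(V_t(K)\) are the factors of a filtration of \(K/[K,H]\).
Further, \(M_t(K)\) is a submodule of \(M_t\) and \(V_t(K)\) is a quotient of \(M_t(K)_H\).
So Lemma~\ref{lem:layers} yields
\begin{equation}
  \label{eq:Vt}
  \dim V_t(K)\leq\dim M_t(K)_H\leq s(H,\Delta_{t-1})\leq b_t.
\end{equation}

\begin{prop}
  \label{prop:transitive}
  Keep Notation~\ref{not:layers} and let \(j\geq 0\).
  There is a normal subgroup \(T\) of \(H\) of exponent dividing \(p^j\) such that
  \[\rho(H/T)\leq\max(a-j,0)\,p^d.\]
\end{prop}
\begin{proof}
  If \(j\geq a\), take \(T = H\).
  Otherwise, take \(T = H_{m-j}\), which has exponent dividing \(p^j\) by Lemma~\ref{lem:layers}~\ref{lem:layers:2}.
  Let \(T\leq K\trianglelefteq H\).
  The group \(K/[K,H]T\) has a filtration with factors \(V_1(K),\dots,V_{m-j}(K)\).
  By \eqref{eq:Vt} and Lemma~\ref{lem:layers}~\ref{lem:layers:4},
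  \[\log_p|K/[K,H]T|\leq b_1+\dots+b_{m-j}\leq(a-j)p^d.\qedhere\]
\end{proof}

\section{Intransitive groups}
\label{sec:intrans}

\subsection{The bound for groups of prime power order}

\begin{proof}[Proof of Theorem~\ref{thm:pgroups}]
  Let \(G_1,\dots,G_k\) be the transitive constituents of \(G\), write \(e_i = p^{a_i}\), and fix \(j\geq 0\).
  By Proposition~\ref{prop:transitive}, there are normal subgroups \(T_i\trianglelefteq G_i\) of exponent dividing \(p^j\) with
  \[\rho(G_i/T_i)\leq\max(a_i-j,0)\,\frac{n_i}{e_i}.\]
  If \(n_i = 1\), this holds with \(T_i = 1\).
  Let \(T = G\cap(T_1\times\dots\times T_k)\).
  Then \(T\) has exponent dividing \(p^j\), and \(G/T\) is a subdirect product of the groups \(G_i/T_i\).

  Since \(A\) is abelian, the composition of \(G\to A\) with \(x\mapsto x^{p^j}\) is a homomorphism from \(G\) onto \(A^{p^j}\).
  Its kernel contains \(T\), so \(A^{p^j}\) is an abelian quotient of \(G/T\).
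  Lemma~\ref{lem:subdirect} now gives
  \[R_j(A)\leq\sum_{i=1}^k\rho(G_i/T_i)\leq\sum_{i=1}^k\max(a_i-j,0)\,\frac{n_i}{e_i} = R_j(B).\qedhere\]
\end{proof}

By \eqref{eq:muabelian}, \(\mu(B)\) is the sum of those \(n_i\) with \(n_i>1\), that is, the number of points moved by \(G\).
Because the weights \(c_j\) are non-negative, every abelian quotient \(A\) of a \(p\)-group \(G\leq S_n\) therefore satisfies
\begin{equation}
  \label{eq:chain}
  \mu(A) = \sum_{j\geq 0}c_jR_j(A)\leq\sum_{j\geq 0}c_jR_j(B) = \mu(B)\leq n.
\end{equation}

\subsection{The bound in general}

\begin{proof}[Proof of Theorem~\ref{thm:intro}~\ref{thm:intro:1}]
  By Lemma~\ref{lem:supplement}, the group \(A\) is a quotient of a nilpotent subgroup \(L\) of \(G\).
  The Sylow \(p\)-subgroup \(A_p\) of \(A\) is then a quotient of \(L_p\).
  Let the sets \(\Omega_p\) be as in Lemma~\ref{lem:coprime}.
  Applying \eqref{eq:chain} to \(L_p\leq\Sym(\Omega_p)\), we obtain
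  \begin{equation}
    \label{eq:primes}
    \mu(A) = \sum_p\mu(A_p)\leq\sum_p|\Omega_p|\leq n.
  \end{equation}
  For the second assertion, embed \(G\) into the symmetric group of degree \(\mu(G)\).
\end{proof}

\subsection{An example}
The following example shows why we work with the invariants \(R_j\) and with exponents, instead of adding one orbit at a time.

\begin{example}
  Let \(r\geq 2\).
  On \(\BBZ/p^r\), let \(x_1(z) = z+1\) and \(y_1(z) = (1+p^{r-1})z\).
  The commutator subgroup of \(G_1 = \langle x_1,y_1\rangle\) is the central subgroup generated by \(x_1^{p^{r-1}}\), so \(G_1/G_1'\cong\mathsf C_{p^{r-1}}\times\mathsf C_p\).
  On \(\BBF_p^2\), let \(x_2(u,v) = (u+1,v)\) and \(y_2(u,v) = (u,u+v)\).
  These elements have order \(p\) and generate a non-abelian group of order \(p^3\).

  Let \(G\) be generated by \(x = (x_1,x_2)\) and \(y = (y_1,y_2)\), acting on \(p^r+p^2\) points.
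  Then \(G' = \langle[x,y]\rangle\) has order \(p\) and acts faithfully on the second orbit.
  So it does not contain \(x^{p^{r-1}}\), and \(G/G'\cong\mathsf C_{p^r}\times\mathsf C_p\).
  Thus an additional orbit of length \(p^2\) raises the minimal degree of the abelianization by \(p^r-p^{r-1}\), which is unbounded in \(r\).
  Theorem~\ref{thm:pgroups} charges this increase to the first orbit, where \(G_1\) has exponent \(p^r\).
\end{example}

\section{The case of equality}
\label{sec:equality}

We call a permutation group \(G\) of degree \(n\geq 1\) \emph{extremal} if \(\mu(G/G') = n\).
The transitive groups listed in Theorem~\ref{thm:intro}~\ref{thm:intro:2} are extremal by \eqref{eq:muabelian}.
So are their direct products, acting on the disjoint union of the underlying sets.
It remains to show that there are no other extremal groups.

\subsection{Groups of prime power order}

\begin{lemma}
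  \label{lem:full}
  Keep Notation~\ref{not:layers}.
  If \(K\trianglelefteq H\) satisfies \(\log_p|K/[K,H]|\geq ap^d\), then \(K = H\) and \(\dim V_t(H) = b_t\) for all \(t\).
  Moreover, \(d = 0\) or \(p = 2\).
\end{lemma}
\begin{proof}
  By \eqref{eq:Vt} and Lemma~\ref{lem:layers}~\ref{lem:layers:4} with \(j = 0\), the hypothesis forces \(\dim V_t(K) = b_t\) for all \(t\), as well as \(d = 0\) or \(p = 2\).
  We show by induction on \(t\) that \(KH_t = H\); the case \(t = m\) is the claim.

  The case \(t = 0\) is trivial, so assume \(KH_{t-1} = H\).
  As \(H_{t-1}\) acts trivially on \(M_t\), we have \([M_t,H] = [M_t,K]\).
  This is the image in \(M_t\) of the subgroup \([H_{t-1},K]\), which lies in both \(K\cap H_{t-1}\) and \([K,H]\).
  Hence \([M_t,H]\leq M_t(K)\), and \(V_t(K)\) is a quotient of the subspace \(M_t(K)/[M_t,H]\) of \((M_t)_H\).
  But \(\dim(M_t)_H\leq b_t = \dim V_t(K)\).
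  So \(M_t(K) = M_t\), that is, \(H_{t-1}\leq KH_t\), and therefore \(KH_t = H\).
\end{proof}

\begin{lemma}
  \label{lem:product}
  An extremal \(p\)-group is the direct product of its transitive constituents, and these are extremal.
\end{lemma}
\begin{proof}
  Let \(G\) be an extremal \(p\)-group with constituents \(G_1,\dots,G_k\).
  We have equality throughout \eqref{eq:chain} for \(A = G/G'\).
  So \(G\) has no fixed points and, since \(c_0>0\),
  \[\log_p|G/G'| = R_0(B) = \sum_{i=1}^k a_i\frac{n_i}{e_i},\]
  where \(e_i = p^{a_i}\).
  Proposition~\ref{prop:transitive} with \(j = 0\) gives \(\rho(G_i)\leq a_in_i/e_i\).
  By Lemma~\ref{lem:subdirect}, the subgroup \(K = G\cap G_k\) thus satisfies \(\log_p|K/[K,G_k]|\geq a_kn_k/e_k\), and \(K = G_k\) by Lemma~\ref{lem:full}.
  The numbering of the orbits is arbitrary, so \(G = G_1\times\dots\times G_k\).
  Finally, \(\sum_i\mu(G_i/G_i') = \sum_i n_i\) and \(\mu(G_i/G_i')\leq n_i\) for all \(i\), so each \(G_i\) is extremal.
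\end{proof}

\begin{prop}
  \label{prop:extremaltrans}
  A transitive extremal \(p\)-group is one of the groups listed in Theorem~\ref{thm:intro}~\ref{thm:intro:2}.
\end{prop}
\begin{proof}
  Let \(H\) be such a group and let \(A = H/H'\).
  Then \(H\neq 1\) and we may use Notation~\ref{not:layers}.
  Equality in \eqref{eq:chain} means that
  \begin{equation}
    \label{eq:tight}
    R_j(A) = \max(a-j,0)\,p^d\qquad\text{whenever }(p,j)\neq(2,1).
  \end{equation}
  In particular, Lemma~\ref{lem:full} applies to \(K = H\).
  So \(d = 0\) or \(p = 2\), and equality holds throughout \eqref{eq:Vt} for \(K = H\).

  Assume first that \(d = 0\).
  If \(p^m = 4\), then \(H\) is cyclic or dihedral of order 8.
  Otherwise, \eqref{eq:tight} for \(j = 0\) and \(j = m-1\) shows that \(A\) has order \(p^m\) and contains an element of order \(p^m\).
  So \(A\) is cyclic, and hence so is the \(p\)-group \(H\).

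  Assume now that \(p = 2\) and \(d\geq 1\), so \(m\geq 2\).
  If \(m = 2\), then \(H\) has exponent 2 and is the regular Klein four-group.
  Let \(m\geq 3\).
  We claim that \(\bar H = H/H_3\), acting on \(\Delta_3\), is the group \(\CE\).

  We have \(s(H,\Delta_2) = b_3 = 2\).
  By Proposition~\ref{prop:longcycle}, no element of \(H\) has a 4-cycle on \(\Delta_2\), so \(H\) induces the regular Klein four-group \(E\) on this set.
  Thus \(\bar H\) is a subgroup of \(\mathsf C_2\wr E\) that maps onto \(E\) and meets the base group in \(M_3\).
  The only non-principal ideal of \(\BBF_2E\cong\BBF_2[x,y]/(x^2,y^2)\) is its maximal ideal.
  Since \(\dim(M_3)_H = 2\), it follows that \(M_3 = I\).
  Hence \(|\bar H| = 32\), while \(|\bar H/\bar H'| = 2^{b_1+b_2+b_3} = 16\).
  So \(\bar H' = [I,E]\) consists of the two constant vectors.

  The map \(\delta\) induces a homomorphism \(E = \bar H/I\to\BBF_2\).
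  Suppose that it is non-trivial.
  Choose \(\tau\neq 1\) in its kernel and \(\sigma\) outside its kernel.
  Then \(\bar H\) contains \((0,\tau)\) and \((f,\sigma)\), where \(f\) has weight 1.
  The commutator of these elements is the vector \(f+\tau f\) of weight 2, a contradiction.
  Therefore \(\bar H\leq\ker\delta\), and \(\bar H = \CE\) as claimed.

  It remains to exclude \(m\geq 4\).
  In this case, an element of order 4 in \(\CE\) has a 4-cycle on \(\Delta_3\), so \(b_4 = s(H,\Delta_3)\leq 2\).
  This forces \(d = 1\) and \(a = m-1\geq 3\).
  By \eqref{eq:tight}, we get \(R_2(A)>0\) and \(R_0(A)-R_2(A) = 4\).
  The former implies \(R_1(A)-R_2(A)\geq 1\).
  Since \(A\) maps onto \(\CE/\CE'\), which is elementary abelian of order 16, we also have \(R_0(A)-R_1(A)\geq 4\).
  Adding these inequalities gives a contradiction.
\end{proof}

\subsection{Arbitrary groups}

\begin{lemma}
  \label{lem:extremalnilp}
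  Theorem~\ref{thm:intro}~\ref{thm:intro:2} holds for nilpotent groups.
\end{lemma}
\begin{proof}
  Let \(L\leq\Sym(\Omega)\) be nilpotent and extremal.
  Then equality holds throughout \eqref{eq:primes} for \(A = L/L'\).
  By Lemma~\ref{lem:coprime}, the set \(\Omega\) is the disjoint union of the sets \(\Omega_p\) of points moved by the \(L_p\), and each non-trivial \(L_p\) is extremal on \(\Omega_p\).
  Now apply Lemma~\ref{lem:product} and Proposition~\ref{prop:extremaltrans}.
\end{proof}

To remove the assumption of nilpotency, we need two standard results on a finite group \(G\).
The first is Glauberman's lemma \cite[Lem.~3.24]{Isa08}: if a \(q\)-subgroup \(Y\) normalizes a \(p\)-subgroup \(P\), where \(q\neq p\), and \(PY\) acts on a set on which \(P\) is transitive, then the fixed points of \(Y\) form a single orbit of \(C_P(Y)\).
The second is Tate's theorem \cite{Tat64}, in the following form: if a Sylow \(p\)-subgroup \(P\) of \(G\) satisfies \(P\cap G' = P'\), then \(G\) has a normal \(p\)-complement.

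The next proposition completes the proof of Theorem~\ref{thm:intro}.

\begin{prop}
  Every extremal permutation group is nilpotent.
\end{prop}
\begin{proof}
  Let \(G\leq S_n\) be extremal.
  We call \(L\leq G\) a \emph{supplement} if \(LG' = G\).
  In this case, \(L/L'\) maps onto \(G/G'\) and \(\mu(L/L')\leq n = \mu(G/G')\).
  By Lemma~\ref{lem:weights}~\ref{lem:weights:2}, the map \(L/L'\to G/G'\) is an isomorphism.
  In particular, every supplement is extremal.

  Let \(P\) be a Sylow \(p\)-subgroup of \(G\).
  The Frattini argument, applied to the normal subgroup \(PG'\), shows that \(N_G(P)\) is a supplement.
  By Lemma~\ref{lem:supplement}, it contains a nilpotent supplement \(L\), and \(L_p\leq P\).
  By Lemma~\ref{lem:extremalnilp}, the group \(L\) has no fixed points and is the direct product of its constituents, each of which has prime power order.

  Let \(Y\leq L\) be one of these direct factors, of order a power of a prime \(q\neq p\), and let \(O\) be the corresponding orbit.
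  We claim that \(P\) fixes \(O\) pointwise.
  Otherwise, some orbit \(\Gamma\) of \(P\) with \(|\Gamma|>1\) meets \(O\).
  As \(Y\) permutes the orbits of \(P\), the set \(\Gamma\cap O\) is a block for \(Y\) on \(O\), and its size is a power of \(q\).
  Hence \(\Gamma\not\subseteq O\).
  So \(Y\) fixes a point of \(\Gamma\), which implies that \(Y\) stabilizes \(\Gamma\) and that \(O\subseteq\Gamma\).
  The set of fixed points of \(Y\) in \(\Gamma\) is \(\Gamma\setminus O\).
  By Glauberman's lemma, its size is a power of \(p\).
  On the other hand, \(|\Gamma|-|O|\) is prime to \(p\).
  Thus \(\Gamma\setminus O\) is a single point.
  Since \(L\) normalizes \(P\) and stabilizes \(O\), it stabilizes \(\Gamma\) and therefore fixes this point.
  This contradiction proves the claim.

  Let \(X\) be the product of the Sylow subgroups \(L_q\) with \(q\neq p\).
  By the claim, \(P\) and \(X\) move disjoint sets of points, so \(PL = P\times X\).
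  This group is a supplement, so its abelianization \(P/P'\times X/X'\) maps isomorphically onto \(G/G'\).
  Hence \(P\cap G' = P'\), and \(G\) has a normal \(p\)-complement by Tate's theorem.
  As \(p\) was arbitrary, \(G\) is nilpotent.
\end{proof}

\section{Linear groups}
\label{sec:linear}

For \(p\)-groups, Theorem~\ref{thm:intro} has the following counterpart for rational representations.

\begin{cor}
  If an abelian \(p\)-group \(A\) is a quotient of a finite subgroup \(G\) of \(\GL_n(\BBQ)\), then \(A\) is isomorphic to a subgroup of \(\GL_n(\BBQ)\).
\end{cor}
\begin{proof}
  Passing to a Sylow subgroup, we may assume that \(G\) is a \(p\)-group.
  Let \(r = \lfloor n/(p-1)\rfloor\).
  Every finite \(p\)-subgroup of \(\GL_n(\BBQ)\) is isomorphic to a subgroup of \(S_p\wr S_r\), see \cite[Sect.~1]{Ser07}.
  So \(G\) embeds into \(S_{pr}\).
  Write \(A\cong\prod_i\mathsf C_{p^{a_i}}\) with \(a_i\geq 1\).
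  By Theorem~\ref{thm:intro} and \eqref{eq:muabelian}, we have \(\sum_ip^{a_i}\leq pr\).
  The group \(A\) acts faithfully on the direct sum of the cyclotomic fields of \(p^{a_i}\)-th roots of unity, which has dimension \(\sum_i(p-1)p^{a_i-1}\leq(p-1)r\leq n\) over \(\BBQ\).
\end{proof}

We close by returning to the quaternionic wreath products of Remark~\ref{rem:method}.

\begin{remark}
  \label{rem:quaternionic}
  Let \(K\leq\BBH^\times\) be finite and let \(-1\in H\trianglelefteq K\) with \(K/H\) abelian.
  Let \(\delta:K\wr S_q\to K/H\) be the product of the coordinates.
  Suppose that \(K\) contains a quaternion group \(Q\) of order 8 with \(Q\not\leq H\), and that \(\phi:Q^r\to K\wr S_q\) is a homomorphism with \(\delta(\phi(x_1,\dots,x_r)) = x_1\cdots x_rH\).
  Then \(r\leq q\).
  This is the inequality behind \cite[Lem.~3.8]{RS26}, and it can be read off from an abelian quotient as follows.

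  If an element of \(K\wr S_q\) has square 1, then the product of its coordinates along each cycle is \(\pm1\), so the element lies in \(\ker\delta\).
  Hence, on each factor \(Q\), the map \(\phi\) takes an element outside \(H\) to an element of order 4, and so it is injective on that factor.
  Consequently \(\ker\phi\) is central, and the image \(U\) of \(\phi\) has an elementary abelian quotient of order \(2^{2r}\).
  After conjugation, \(U\leq K_2\wr S_q\) for a Sylow 2-subgroup \(K_2\) of \(K\), which has a cyclic subgroup \(C\) of index 2.
  The group \(U\cap C^q\) is generated by \(q\) elements, and \(U/(U\cap C^q)\) embeds into \(\mathsf C_2\wr S_q\leq S_{2q}\).
  The elementary abelian case of Theorem~\ref{thm:intro}, which is already in \cite{KP89}, gives \(2r\leq q+q\).
\end{remark}

\end{document}
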